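\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\ }

\title{The Kato square root estimate on covering manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the homogeneous Kato estimate $\|L^{1/2}u\|_2\simeq\|\nabla u\|_2$ on normal coverings of closed manifolds. We construct an amenable deck group for which it fails, with smooth scalar coefficients arbitrarily close to $1$. We prove that it holds for all bounded accretive coefficients when the deck group is a lamplighter group, a solvable Baumslag--Solitar group, or more generally a group of contracting type.
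\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold and let $L=-\mathrm{div}\,A\nabla$, where the coefficients $A$ are complex, bounded, measurable and uniformly accretive. The Kato square root problem asks whether
\begin{equation}\label{K}\tag{K}
\|L^{1/2}u\|_2\simeq\|\nabla u\|_2,\qquad\forall u\in H^1(M).
\end{equation}
On $\R^n$, this is the theorem of Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT}. On manifolds, Morris \cite{Mo} and Bandara and McIntosh \cite{BM} proved, under bounded geometry assumptions, the weaker estimate in which $\|u\|_2$ is added to both sides. The homogeneous estimate \eqref{K} also depends on the geometry at infinity. It has been proved on closed manifolds \cite{AKM}, on local direct products of a compact and a nilpotent Lie group \cite{BEM}, and recently on cylinders by Brocchi and Ros\'en \cite{BR}, who attribute to McIntosh the question of its validity on manifolds. All these spaces have at most polynomial volume growth.

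Normal coverings of closed manifolds are a natural class in which to test this question. They have no local irregularity, and their geometry at infinity is that of the deck group. If this group is not amenable, the Laplacian has a spectral gap by Brooks' theorem \cite{Br}, and \eqref{K} follows from \cite{BM}. This leaves the following.

\begin{Prob}\label{prob}
Does \eqref{K} hold on every normal covering of a closed manifold? Does it hold for some amenable deck groups of exponential growth?
\end{Prob}

We answer the first question negatively and the second positively.

\begin{Thm}[Main result]\label{main}
\leavevmode
\begin{enumerate}
\item A closed hyperbolic surface of genus two has a normal covering on which, for every $\eps>0$, both inequalities in \eqref{K} fail for $L=-\mathrm{div}\,a\nabla$, with some smooth function $a$ such that $|a-1|\le\eps$.
\item Estimate \eqref{K} holds for all $A$ on every normal covering of a closed manifold whose deck group is $F\wr\Z$ with $F$ finite, $BS(1,n)$ with $n\ge2$, or $\Z^k\rtimes_B\Z$ with $B$ hyperbolic.
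\end{enumerate}
\end{Thm}

\begin{Rem}
More general statements are Theorems \ref{failure} and \ref{validity}. The deck group in (1) is an extension of the lamplighter group $\Z_2\wr\Z$, to which (2) applies, by a locally finite group.
\end{Rem}

We do not characterize the deck groups for which \eqref{K} holds. In particular, we cannot decide the following case.

\begin{Prob}
Does \eqref{K} hold when the deck group is $\Z\wr\Z$?
\end{Prob}

The proof of (1) starts from the Hilbert matrix mechanism of McIntosh's counterexample for abstract operators \cite{Mc1}. We realize it on finite weighted graphs, and then realize these graphs as scaling limits of finite quotients of a single amenable group. The group is built in the manner of B.~H.~Neumann \cite{Ne}. Approximation of weighted graphs by manifolds goes back to Colin de Verdi\`ere \cite{CdV}.

The difficulty in (2) is that the off-diagonal decay of the resolvent does not compensate for exponential volume growth. We work instead with local solutions of $Lh=0$ on the cells of random partitions. We prove an estimate of Dorronsoro type \cite{Do} for approximation by affine functions, and convert it into one for approximation by solutions, using the sectorial stopping time argument of \cite{AHLMT}. See \cite{Hy} for approximation by harmonic functions in another setting.

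Section 2 collects notation and basic tools, and Section 3 states the two theorems behind Theorem \ref{main}. They are proved in Sections 4 and 5. Two technical lemmas are left to the Appendix.

\section{Preliminaries}

\subsection{Notations and definitions}

From now on $M$ is connected, and an infinite discrete group $\Gamma$ acts on it freely, properly and cocompactly by isometries. We call $M$ a \emph{covering with deck group $\Gamma$}. Norms without subscript are $L^2$ norms, and the dot denotes the bilinear scalar product.

Fix a relatively compact Borel fundamental domain $P$. We call the sets $\gamma P$ \emph{tiles}, and write $u_\gamma$ for the mean of $u$ on $\gamma P$. For each finite $S\subset\Gamma$, the Poincar\'e inequality on a connected neighbourhood of $P\cup SP$ gives
\begin{equation}\label{Poinc}
\sum_\gamma\int_{\gamma P}|u-u_\gamma|^2+\sum_\gamma\sum_{g\in S}|u_{\gamma g}-u_\gamma|^2\le C_S\|\nabla u\|^2 .
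\end{equation}
The same holds, with the same constant, on the quotient of $M$ by any subgroup of $\Gamma$. Fix also $0\le\theta_0\in C_0^\infty(M)$ with $\sum_\gamma\theta_0(\gamma^{-1}x)=1$. For a function $F$ on $\Gamma$, put
$$F^\flat(x)=\sum_\gamma F(\gamma)\,\theta_0(\gamma^{-1}x).$$

The operator $L$ is associated with the form $\fa(u,\psi)=\int A\nabla u\cdot\nabla\bar\psi$ on $H^1(M)$. For a real Lipschitz function $\chi$, we have
\begin{equation}\label{comm}
\fa(\chi h,\psi)=\fa(h,\chi\psi)+\int h\,A\nabla\chi\cdot\nabla\bar\psi-\int\bar\psi\,A\nabla h\cdot\nabla\chi .
\end{equation}
Let $R_t=(I+t^2L)^{-1}$. The function $w=(I-R_t)u$ solves
\begin{equation}\label{eqw}
\langle w,\psi\rangle+t^2\fa(w,\psi)=t^2\fa(u,\psi),\qquad\forall\psi\in H^1(M).
\end{equation}
Taking $\psi=w$ shows that, for any $w\in H^1(M)$,
\begin{equation}\label{coer}
|\langle w,\psi\rangle+t^2\fa(w,\psi)|\le\delta(\|\psi\|+t\|\nabla\psi\|)\ \ \forall\psi\quad\Longrightarrow\quad\|w\|+t\|\nabla w\|\le C\delta .
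\end{equation}

\subsection{The square function}

Let $L$ be associated with a closed form $\fa$, on any Hilbert space, with values in a sector of half-angle $\omega<\pi/2$. By McIntosh's quadratic estimates \cite{Mc2},
\begin{equation}\label{quad}
\|L^{1/2}u\|^2\simeq\int_0^\infty\|(I-R_t)u\|^2\,\frac{dt}{t^3},
\end{equation}
with constants depending only on $\omega$. We denote by $\K(L)\in[0,\infty]$ the best constant in
$$\int_0^\infty\|(I-R_t)u\|^2\,\frac{dt}{t^3}\le\K(L)\,\Re\fa(u,u),$$
and put $\|\psi\|_L^2=\|\psi\|^2+\Re\fa(\psi,\psi)$. Note that $\K(\lambda L)=\K(L)$ for $\lambda>0$. The next theorem applies to all our coverings.

\begin{Thm}[\cite{BM}]\label{BM}
On a complete manifold with bounded Ricci curvature and positive injectivity radius, $L^{1/2}$ has domain $H^1(M)$, and $\|L^{1/2}u\|+\|u\|\simeq\|\nabla u\|+\|u\|$.
\end{Thm}

Hence $\fa(u,\psi)=\langle L^{1/2}u,(L^*)^{1/2}\psi\rangle$ on $H^1(M)$. Since $M$ has infinite volume, $L^{1/2}$ and $(L^*)^{1/2}$ have dense range. This gives the usual duality:
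\begin{equation}\label{dual}
\K(L)<\infty\iff\|\nabla u\|\le C\|(L^*)^{1/2}u\|\quad\forall u\in H^1(M).
\end{equation}

\begin{Lem}\label{limit}
Let $T$ be a sectorial operator on a finite-dimensional Hilbert space $E$, and let $L_n$ be associated with closed sectorial forms $\fa_n$. Assume that there are linear maps $J_n$ from $E$ to the domain of $\fa_n$, and $\eps_n\to0$, such that for all $f$ and $\psi$
$$\|J_nf\|\to\|f\|,\qquad|\fa_n(J_nf,\psi)-\langle J_nTf,\psi\rangle|\le\eps_n\|f\|\,\|\psi\|_{L_n}.$$
Then $\K(T)\le\liminf\K(L_n)$.
\end{Lem}

\begin{proof}
Taking $\psi=J_nf$, we see that $\|J_nf\|_{L_n}$ is bounded and, by polarization, that $\fa_n(J_nf,J_nf)\to\langle Tf,f\rangle$. Fix $t>0$. Put $g=(I+t^2T)^{-1}f$ and $w=J_ng-(I+t^2L_n)^{-1}J_nf$. Then
$$|\langle w,\psi\rangle+t^2\fa_n(w,\psi)|\le t^2\eps_n\|g\|\,\|\psi\|_{L_n},$$
and $\psi=w$ gives $\|w\|\to0$. We conclude by Fatou's lemma.
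\end{proof}

\subsection{Groups of contracting type}

\begin{Def}\label{contr}
A group is \emph{of contracting type} if it has a subgroup of finite index which is a cocompact lattice in
$$G=(U_1\times\dots\times U_m)\rtimes\Z^d,\qquad m\ge0,\ d\ge1,$$
where each $U_i$ is a second countable locally compact group, normalized by $\Z^d$ and contracted by some $s_i\in\Z^d$. This means that $s_i^kys_i^{-k}\to1$ as $k\to+\infty$, uniformly for $y$ in compact subsets of $U_i$.
\end{Def}

Closely related classes appear in \cite{Sh,Te,CT}. Such a group $G$ is unimodular, since it has a lattice. We denote its Haar measure by $\mu$, and write $U=\prod U_i$.

Let $K_i$ be a compact symmetric neighbourhood of $1$ in $U_i$, and let $e_1,\dots,e_d$ be the basis of $\Z^d$. Replacing $s_i$ by a power, we may assume that conjugation by $s_i$ maps $K_i^2$ and all the sets $e_j^{\pm1}K_ie_j^{\mp1}$ into $K_i$. Put
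$$K_i[r]=s_i^{-r}K_is_i^r,\qquad K[r]=\prod_iK_i[r],\qquad Z(r)=\{s\in\Z^d:|s|_1\le r\}.$$
Then $K[r]^2\subset K[r+1]$, and $sK[r]s^{-1}\subset K[r+|s|_1]$ for $s\in\Z^d$. The compact symmetric set $\Sigma=K[0]\cup Z(1)$ generates $G$. We write $|g|$ for the word length, $d(x,y)=|x^{-1}y|$, and $B(r)=\{|g|\le r\}$. For integers $t\ge1$, the preceding inclusions give
\begin{equation}\label{balls}
B(t)\subset K[2t]Z(t)\cap Z(t)K[2t],\qquad K[t]\subset B(Ct).
\end{equation}
A partition \emph{cuts} a set if that set meets more than one cell. The following lemma is proved in the Appendix.

\begin{Lem}\label{partition}
There is $C_0$ such that, for each integer $t\ge1$, there is a random countable Borel partition of $G$ with the following properties. Its law is left-invariant, its cells have diameter at most $C_0t$, and it cuts any given ball of radius $r\ge1$ with probability at most $C_0r/t$.
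\end{Lem}

\section{Our results}

We first give the negative result.

\begin{Thm}\label{failure}
There is a two-generated group $\Gamma_0$, an extension of $\Z_2\wr\Z$ by a locally finite normal subgroup, with the following property. Let $M$ be a covering whose deck group is amenable and maps onto $\Gamma_0$, and let $\eps\in(0,\frac12]$. Then there is a smooth function $a$ on $M$, with all derivatives bounded and $|a-1|\le\eps$, such that both inequalities in \eqref{K} fail for $L_a=-\mathrm{div}\,a\nabla$.
\end{Thm}

The group $\Gamma_0$ is itself amenable, being an extension of amenable groups. In the other direction we have:

\begin{Thm}\label{validity}
If the deck group of $M$ is of contracting type, then \eqref{K} holds for all bounded, measurable, uniformly accretive coefficients.
\end{Thm}

\begin{Cor}[= Main result]
Theorem \ref{main} holds.
\end{Cor}

\begin{proof}
The fundamental group of a surface of genus two maps onto the free group of rank two, hence onto $\Gamma_0$. This gives (1).

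For (2), we check Definition \ref{contr} with $d=1$. For $F\wr\Z$, let $U_1$ (resp.\ $U_2$) be the group of sequences in $F^\Z$ whose support is bounded below (resp.\ above), and embed $\bigoplus_\Z F$ diagonally. For $BS(1,n)$, embed $\Z[1/n]$ diagonally in $\R\times\prod_{p\mid n}\mathbb Q_p$. For $\Z^k\rtimes_B\Z$, split $\R^k$ into the stable and unstable subspaces of $B$.
\end{proof}

\begin{Rem}
Theorem \ref{validity} also covers $\mathcal O_S\rtimes\mathcal O_S^\times$, where $\mathcal O_S$ is the ring of $S$-integers of a global field and $S$ is a finite set of at least two places containing the archimedean ones. The $U_i$ are then the completions at the places of $S$.
\end{Rem}

\section{Proof of Theorem \ref{failure}}

A \emph{weighted graph} is a finite connected graph with masses $m_x>0$ on its vertices and conductances $c_e>0$ on its edges. Orient each edge $e=(e_-,e_+)$, and put $df(e)=f(e_+)-f(e_-)$. Given numbers $\alpha_e$ with $|\alpha_e-1|\le\frac12$, define $T_\alpha$ on $\ell^2(m)$ by
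$$\langle T_\alpha f,g\rangle=\sum_e\alpha_ec_e\,df(e)\,\overline{dg(e)}.$$

\begin{Pro}\label{graphs}
There is a sequence of weighted graphs $\mathcal G_j$ such that, for every $\eps\in(0,\frac12]$, the constants $\K(T_\alpha)$ are unbounded as $j$ varies and $\alpha$ ranges over the coefficients on $\mathcal G_j$ with $|\alpha-1|\le\eps$.
\end{Pro}

We postpone the proof and define $\Gamma_0$. Fix $j$ and a large integer $n$, and let $r=\lfloor\log n\rfloor$. We build a finite set $X=X_{j,n}$, which is a disjoint union of oriented cycles with distinguished points called \emph{ports}.
\begin{itemize}
\item For each vertex $x$ of $\mathcal G_j$, take $\lceil m_xn^2/3r\rceil$ cycles of length $3r$, each with three equally spaced ports. Pair some of these ports so as to join the cycles in a balanced binary tree. Call their union the \emph{hub} $X_x$.
\item For each edge $e$, take one cycle of length $2n_e$, where $n_e=\lfloor n/c_e\rfloor$, with two antipodal ports. Pair them with unused ports of $X_{e_-}$ and $X_{e_+}$.
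\end{itemize}
Let $\sigma$ advance each point one step along its cycle. Let $\tau$ exchange paired ports and fix all other points. These permutations act transitively on $X$, and we write them on the right. In the resulting graph,
\begin{equation}\label{hub}
|X_x|=m_xn^2+O(\log n),\qquad\operatorname{diam}X_x=O(\log^2n).
\end{equation}
Choose $N_j\to\infty$ so that the construction is possible, with $n_e\ge r\ge1$, for all $n\ge N_j$. We let $\Gamma_0$ be the group generated by $\sigma$ and $\tau$ acting on the disjoint union of the $X_{j,n}$, $n\ge N_j$.

In $X_{j,n}$, the involutions $\sigma^{-i}\tau\sigma^i$, for $i$ in an interval of length less than $r$, have disjoint nonempty supports. Away from the ports, a word in $\sigma,\tau$ acts as $\sigma$ raised to the exponent sum of $\sigma$. Moreover, only finitely many pairs $(j,n)$ have $r$ below a given bound. So a word acts trivially on all but finitely many $X_{j,n}$ exactly when it is trivial in $\Z_2\wr\Z$. Thus $\Gamma_0$ maps onto $\Z_2\wr\Z$. The kernel consists of finitely supported permutations, so it is locally finite.

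Let $M$ and $\Gamma$ be as in Theorem \ref{failure}. Let $\mathcal C_\eps$ be the set of functions $F^\flat$, where $F:\Gamma\to\C$ satisfies $|F-1|\le\eps$.

\begin{Pro}\label{transfer}
If $\alpha$ is a coefficient on $\mathcal G_j$ with $|\alpha-1|\le\eps$, then $\K(T_\alpha)\le\sup_{a\in\mathcal C_\eps}\K(L_a)$.
\end{Pro}

We first deduce the theorem from these two propositions.

\begin{proof}[Proof of Theorem \ref{failure}]
There are $a_i=F_i^\flat\in\mathcal C_\eps$ with $\K(L_{a_i})\to\infty$. Choose pairwise disjoint balls in $\Gamma$ with centres $\gamma_{i,k}$ and radii $k$, for $i,k\ge1$. Define $F(\gamma_{i,k}g)=F_i(g)$ on these balls, and $F=1$ elsewhere. Let $a=F^\flat$.

For fixed $i$, the translates $a(\gamma_{i,k}\,\cdot)$ converge to $a_i$ boundedly and pointwise. By \eqref{coer} and dominated convergence, the corresponding resolvents converge strongly, and the forms converge too. Fatou's lemma gives $\K(L_{a_i})\le\K(L_a)$. Hence $\K(L_a)=\infty$, and the upper bound in \eqref{K} fails. By \eqref{dual}, the lower bound fails for $L_a^*=L_{\bar a}$. By complex conjugation, it fails for $L_a$.
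\end{proof}

\begin{proof}[Proof of Proposition \ref{graphs}]\leavevmode

\step{Step 1: matrices.}
Let $H$ be the $N\times N$ matrix with $H_{jk}=1/(\pi(j-k))$ for $j\ne k$ and zero diagonal. By Hilbert's inequality, $\|H\|\le1$. Put
$$B=\begin{pmatrix}0&H\\H^{\mathsf T}&0\end{pmatrix},\qquad D=\operatorname{diag}(2,\dots,2^N,2,\dots,2^N),\qquad T(z)=D(I+zB)D .$$
The map $z\mapsto T(z)^{1/2}$ is holomorphic for $|z|<1$. Its derivative $S$ at $0$ solves $SD+DS=DBD$. So the upper right block of $SD^{-1}$ has entries $2^jH_{jk}/(2^j+2^k)$. Testing it on constant vectors, we get
$$\|SD^{-1}\|\ge\frac1{\pi N}\sum_{j>k}\frac{2^j-2^k}{2^j+2^k}\,\frac1{j-k}\ge c\log N .$$
By Cauchy's estimate, $\|T(z)^{1/2}D^{-1}\|\ge c\eps\log N$ for some $z$ with $|z|=\eps$. By \eqref{quad},
\begin{equation}\label{matrix}
\K(T(z))\ge c\,\eps^2\log^2N .
\end{equation}

\step{Step 2: graphs.}
After a real orthogonal change of basis, $B$ is diagonal with entries $b_i\in[-1,1]$, and $D$ is real, symmetric and positive. Let $\rho$ be the probability density on $\R^{2N}$ proportional to $e^{-|Dx|^2/2}$, and let
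$$\mathcal L=-\rho^{-1}\sum_i(1+zb_i)\,\partial_i\,\rho\,\partial_i .$$
For $f\in\C^{2N}$, put $f^\circ(x)=f\cdot Dx$. Then $f\mapsto f^\circ$ is an isometry into $L^2(\rho)$, and $\mathcal Lf^\circ=(T(z)f)^\circ$.

Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_0^\infty((-1,1)^{2N})$ equals $1$ near $0$. As $R\to\infty$, we have $\chi_Rf^\circ\to f^\circ$ and $\mathcal L(\chi_Rf^\circ)-\chi_R(T(z)f)^\circ\to0$ in $L^2(\rho)$.

For integers $R,k\ge1$, consider the grid $k^{-1}\Z^{2N}\cap[-R-1,R+1]^{2N}$. Give it the masses $k^{-2N}\rho(x)$, and the conductances $k^{2-2N}\rho(\text{midpoint of }e)$ between nearest neighbours. Put $\alpha_e=1+zb_i$ on the edges in direction $i$. By Taylor's formula, as $k\to\infty$, $T_\alpha(\chi_Rf^\circ)-\mathcal L(\chi_Rf^\circ)\to0$ uniformly on the grid.

Lemma \ref{limit} therefore applies to the restrictions of $\chi_Rf^\circ$ to the grids, if $R\to\infty$ and $k$ grows fast enough. With \eqref{matrix}, this proves the proposition for any enumeration of the grids. These are indexed by $(N,R,k)$ and do not depend on $\eps$ or $z$.
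\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Constants may depend on $M$ and $\mathcal G_j$, but not on $n$. The group $\Gamma$ acts on $X=X_{j,n}$ through $\Gamma_0$. Let $\Gamma_X$ be the stabilizer of a point $\xi_0$, and let $M_X=\Gamma_X\backslash M$. This closed manifold is partitioned into tiles $P_\xi$, $\xi\in X$, where $P_{\xi_0\gamma}$ is the image of $\gamma P$. Let $\psi_\xi$ be the mean of $\psi$ on $P_\xi$. We regard functions on $X$ as functions on $\Gamma$ through $\gamma\mapsto\xi_0\gamma$.

\step{Step 1: a harmonic coordinate.}
Let $\ell:\Gamma\to\Z$ be the homomorphism given by the exponent sum of $\sigma$, and pick $\gamma_1$ with $\ell(\gamma_1)=1$. Solving a Poisson equation on $\Gamma\backslash M$, we find a smooth real $\Gamma$-invariant function $p$ such that $h=\ell^\flat+p$ is harmonic. The field $\nabla h$ is $\Gamma$-invariant, and $\kappa=\int_P|\nabla h|^2>0$. Put
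$$\theta=\theta_0+p\,\big(\theta_0-\theta_0(\gamma_1^{-1}\,\cdot)\big),\qquad F^\sharp(x)=\sum_\gamma F(\gamma)\,\theta(\gamma^{-1}x).$$
Then $1^\sharp=1$ and $\ell^\sharp=h$.

On $P_\xi$, the functions $F^\sharp$ and $F^\flat$ depend only on the values $F(\xi g)$, for $g$ in a fixed finite set $S$. There is $r_0$ such that the elements of $S$ act as words of length at most $r_0$ in $\sigma,\tau$. In particular $\xi g=\xi\sigma^{\ell(g)}$ for $g\in S$, whenever $\xi$ is at distance more than $r_0$ from the ports. If $F$ has constant slope $\beta$ along the cycle near such a point, then $\nabla F^\sharp=\beta\nabla h$ on $P_\xi$.

\step{Step 2: approximation on $M_X$.}
Let $a=F_\alpha^\flat$, where $F_\alpha=\alpha_e$ on the cycle of $e$ and $F_\alpha=1$ on the hubs. Let $\fa$ be the corresponding form on $M_X$. Given $f\in\ell^2(m)$, let $F=f(x)$ on $X_x$ and at the ports paired with ports of $X_x$. Interpolate linearly on the two arcs of each edge cycle, and put $u_f=F^\sharp$. For $\psi\in H^1(M_X)$, let $\psi^*(x)$ be the mean of $\psi$ over the tiles of $X_x$.

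The function $u_f$ equals $f(x)$ on all but $O(1)$ tiles of $X_x$, and the edge cycles have $O(n)$ tiles. By \eqref{hub},
\begin{equation}\label{mass}
\begin{split}
\|u_f\|^2&=|P|\,n^2\|f\|^2+O(n\|f\|^2),\\
\langle u_f,\psi\rangle&=|P|\,n^2\langle f,\psi^*\rangle+O(n^{1/2}\|f\|\,\|\psi\|).
\end{split}
\end{equation}

Consider an arc of the cycle of $e$, running from a port $\xi$ to a port $\xi'$. On it, $F$ has slope $\beta=(F(\xi')-F(\xi))/n_e$. Let $\zeta=(1_I)^\sharp$, where $I$ is the set of points of the arc at distance more than $3r_0$ from both ends. By Step 1, the difference
$$a\nabla u_f-\sum_{\text{arcs}}\alpha_e\beta\,\zeta\nabla h$$
is supported on $O(1)$ tiles, where it is $O(\|f\|/n)$. Since $h$ is harmonic,
$$\int\zeta\,\nabla h\cdot\nabla\bar\psi=-\int\bar\psi\,\nabla h\cdot\nabla\zeta .$$
The field $\nabla\zeta$ is supported on $O(1)$ tiles near each end of the arc. Put $q(g)=\int_P\nabla h\cdot\nabla[\theta(g^{-1}\,\cdot)]$. Then $\sum_gq(g)=0$ and $\sum_g\ell(g)q(g)=\kappa$. Summing over the tiles, we see that the integral of $\nabla h\cdot\nabla\zeta$ is $\kappa$ near $\xi$ and $-\kappa$ near $\xi'$. By \eqref{Poinc}, we obtain
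$$\int\zeta\,\nabla h\cdot\nabla\bar\psi=\kappa\,(\bar\psi_{\xi'}-\bar\psi_\xi)+O(\|\nabla\psi\|).$$

By \eqref{Poinc} and the Cauchy--Schwarz inequality along a path, two tile means at distance $k$ differ by $O(k^{1/2}\|\nabla\psi\|)$. Hence $|\psi_{\xi'}-\psi_\xi|=O(n^{1/2}\|\nabla\psi\|)$. Also, by \eqref{hub}, $\psi_\xi$ and $\psi_{\xi'}$ are within $O(\log n\,\|\nabla\psi\|)$ of the means on the adjacent hubs. As $1/n_e=c_e/n+O(n^{-2})$ and each edge has two arcs,
\begin{equation}\label{energy}
\fa(u_f,\psi)=\frac{2\kappa}n\langle T_\alpha f,\psi^*\rangle+O\Big(\frac{\log n}n\|f\|\,\|\nabla\psi\|\Big).
\end{equation}
Put $J_nf=u_f/(n|P|^{1/2})$ and $\lambda_n=|P|n^3/2\kappa$. By \eqref{mass} and \eqref{energy}, $\|J_nf\|\to\|f\|$ and
\begin{equation}\label{approx}
|\lambda_n\fa(J_nf,\psi)-\langle J_nT_\alpha f,\psi\rangle|\le C\,\frac{\log n}{n^{1/2}}\,\|f\|\big(\|\psi\|+\lambda_n^{1/2}\|\nabla\psi\|\big).
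\end{equation}

\step{Step 3: lifting to $M$.}
Fix $n$. Since $\Gamma_X$ is amenable, for each $\delta>0$ there is a real, compactly supported Lipschitz function $\chi$ on $M$ with
$$\sum_{\gamma\in\Gamma_X}\chi(\gamma x)^2=1,\qquad\sum_{\gamma\in\Gamma_X}|\nabla\chi(\gamma x)|^2\le\delta^2 .$$
Indeed, take $\chi_0\in C_0^\infty(M)$ satisfying the first identity, and let $\chi^2$ be the average of $\chi_0(\gamma^{-1}\,\cdot)^2$ over a F{\o}lner set of $\Gamma_X$.

Multiplication by $\chi$ is an isometry from $L^2(M_X)$ into $L^2(M)$. Its adjoint is $\Pi\psi=\sum_{\gamma\in\Gamma_X}(\chi\psi)\circ\gamma$, and $\|\nabla\Pi\psi\|\le\|\nabla\psi\|+\delta\|\psi\|$. By \eqref{comm}, the form of $L_a$ on $M$, evaluated at $(\chi u,\psi)$, differs from $\fa(u,\Pi\psi)$ by $O(\delta\|u\|_{H^1}\|\psi\|_{H^1})$. If $\delta$ is small enough in terms of $n$, then \eqref{approx} holds on $M$ for the maps $\chi J_n$, with a larger $C$ independent of $n$. The lift of $a$ belongs to $\mathcal C_\eps$. Lemma \ref{limit}, applied to the operators $\lambda_nL_a$, completes the proof.
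\end{proof}

\section{Proof of Theorem \ref{validity}}

By \eqref{dual}, it suffices to show that $\K(L)<\infty$ for every $A$. Bounded times are handled by the following lemma, proved in the Appendix.

\begin{Lem}\label{small}
For each $t_*<\infty$, we have $\int_0^{t_*}\|(I-R_t)u\|^2\,dt/t^3\le C\|\nabla u\|^2$.
\end{Lem}

For large times, we need some notation. Passing to subgroups of finite index, we may assume that $\Gamma$ is a cocompact lattice in $G$ and that the projection $\ell:G\to\Z^d$ maps $\Gamma$ onto $\Z^d$. Then there is a relatively compact Borel set $D\subset U$ with $G=\bigsqcup_\gamma\gamma D$. Normalize $\mu(D)=1$. The spaces $M$, $\Gamma$ and $G$ are quasi-isometric.

Write $\pi(g)v(x)=v(xg)$ for the right regular representation of $G$. For a function $u$ on $M$, let $\tilde u=u_\gamma$ on $\gamma D$, and put
$$W(u)=\big(\pi(e_j)\tilde u-\tilde u\big)_{1\le j\le d}.$$
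By \eqref{Poinc},
\begin{equation}\label{gen}
\|\pi(g)\tilde u-\tilde u\|\le C\|\nabla u\|,\qquad\forall g\in\Sigma .
\end{equation}
Let $\ell_M$ be $(\ell|_\Gamma)^\flat$ minus its mean on $P$. It is a Lipschitz map from $M$ to $\R^d$, and $\tilde\ell_M=\ell$. Hence $W(w\cdot\ell_M)=w$ for $w\in\C^d$.

Fix a bounded open set $P'\supset P$. For a bounded set $Q\subset G$, let $Q^\circ\subset M$ be the union of the sets $\gamma P'$ with $\gamma B(r_1)\subset Q$. We take $r_1$ so large that
\begin{equation}\label{inner}
\gamma P\cap Q^\circ\ne\emptyset\quad\Longrightarrow\quad\gamma D\Sigma\subset Q .
\end{equation}
The map $Q\mapsto Q^\circ$ preserves inclusion and disjointness, and $|Q^\circ|\le C\mu(Q)$. There are only countably many sets $Q^\circ$, so all choices made below in terms of $Q^\circ$ are measurable.

Fix an integer $\Lambda\ge2$ with $C_0^2/(\Lambda-1)\le\frac14$, and put $t_k=\Lambda^k$. Let $\mathcal P_k$ be independent partitions given by Lemma \ref{partition} with $t=t_k$. We ignore null cells. Fix integers $k_0\le k_1$, where $k_0$ will be a large constant. No constant will depend on $k_1$.

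For $k_0\le k\le k_1$, let $\mathcal D_k$ be the set of cells of $\mathcal P_k$ that are cut by no $\mathcal P_j$ with $k<j\le k_1$. Discarding badly placed cells of a random grid is a device of \cite{NTV}. The elements of $\mathcal D=\bigsqcup_k\mathcal D_k$ are called \emph{cubes}. Any two cubes are nested or disjoint, and inclusion between cubes is understood to respect generations. The family $\mathcal D_k$ is determined by $\mathcal F_k=\sigma(\mathcal P_j:j\ge k)$.

Let $\mathcal H(Q)$ be the space of weak solutions of $Lh=0$ in $Q^\circ$ that belong to $L^2(Q^\circ)$. It is closed in $L^2(Q^\circ)$ by Caccioppoli's inequality. For $Q\in\mathcal P_k$, define
\begin{align*}
b_Q(u)&=\frac1{\mu(Q)}\int_QW(u)\,d\mu,\\
\beta(u,Q)&=t_k^{-1}\inf_{c\in\C}\|u-c-b_Q(u)\cdot\ell_M\|_{L^2(Q^\circ)},\\
\beta_L(u,Q)&=t_k^{-1}\inf_{h\in\mathcal H(Q)}\|u-h\|_{L^2(Q^\circ)},\qquad\omega_Q=\max_{|w|=1}\beta_L(w\cdot\ell_M,Q).
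\end{align*}
The theorem follows from three estimates.

\begin{Pro}\label{reduc}
If $k_0$ is large enough, $k_0\le k\le k_1$ and $t_k\le t\le t_{k+1}$, then
$$\|(I-R_t)u\|^2\le Ct_k^2\,\E\sum_{Q\in\mathcal D_k}\beta_L(u,Q)^2 .$$
\end{Pro}

\begin{Pro}\label{dorr}
For every $u\in H^1(M)$,
$$\sum_{k\ge0}\E\sum_{Q\in\mathcal P_k}\beta(u,Q)^2\le C\|\nabla u\|^2 .$$
\end{Pro}

\begin{Pro}\label{carleson}
Almost surely, for every $Q_0\in\mathcal D_k$,
$$\E\Big[\sum_{Q\in\mathcal D,\ Q\subset Q_0}\omega_Q^2\ \Big|\ \mathcal F_k\Big]\le C\mu(Q_0).$$
\end{Pro}

Let us grant them and finish the proof.

\begin{proof}[Proof of Theorem \ref{validity}]
Constants are solutions, so $\beta_L(u,Q)\le\beta(u,Q)+\omega_Q|b_Q(u)|$. For $\lambda>0$, consider the maximal cubes with $|b_Q(u)|>\lambda$. Whether a cube of $\mathcal D_k$ is one of them is determined by $\mathcal F_k$. Proposition \ref{carleson} thus gives
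$$\E\sum_{Q\in\mathcal D,\ |b_Q(u)|>\lambda}\omega_Q^2\le C\,\E\,\mu\{\mathcal M_{\mathcal D}W(u)>\lambda\},$$
where $\mathcal M_{\mathcal D}$ is the maximal operator over cubes. We integrate against $2\lambda\,d\lambda$. By Doob's inequality and \eqref{gen},
$$\E\sum_{Q\in\mathcal D}\omega_Q^2|b_Q(u)|^2\le C\|W(u)\|^2\le C\|\nabla u\|^2 .$$
With Propositions \ref{reduc} and \ref{dorr}, this bounds $\int_{t_{k_0}}^{t_{k_1}}\|(I-R_t)u\|^2\,dt/t^3$ by $C\|\nabla u\|^2$. Let $k_1\to\infty$ and add Lemma \ref{small}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduc}]
For $Q\in\mathcal D_k$ and a small constant $\delta>0$, put
$$\eta_Q(x)=\min\Big\{1,\frac{(d(x,M\setminus Q^\circ)-1)_+}{\delta t_k}\Big\},\qquad\varsigma=\E\sum_{Q\in\mathcal D_k}\eta_Q^2 .$$
Let $x\in\gamma P$, and assume $\delta t_k\ge1$. There is a constant $C_1$, independent of $\delta$, such that $\eta_Q(x)=1$ whenever $\gamma B(C_1\delta t_k)\subset Q$. We fix $\delta$ with $C_0C_1\delta\le\frac14$, and then $k_0$ with $\delta t_{k_0}\ge1$.

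With probability at least $\frac12$, the partition $\mathcal P_k$ does not cut $\gamma B(C_1\delta t_k)$, and no $\mathcal P_j$ with $j>k$ cuts $\gamma B(C_0t_k)$. In that case $\eta_Q(x)=1$ for some $Q\in\mathcal D_k$. Hence $\frac12\le\varsigma\le1$. Also $|\nabla\varsigma|\le C/t$. So the functions $\chi_Q=\eta_Q^2/\varsigma$ satisfy
\begin{equation}\label{pu}
\E\sum_Q\chi_Q=1,\qquad\E\sum_Q\nabla\chi_Q=0,\qquad|\nabla\chi_Q|\le C\eta_Q/t .
\end{equation}

Let $h_Q$ be the projection of $u$ onto $\mathcal H(Q)$, and put
$$\Theta^2=\E\sum_Q\|u-h_Q\|_{L^2(Q^\circ)}^2,\qquad u_0=\E\sum_Q\chi_Qh_Q .$$
Then $\|u-u_0\|\le2\Theta$, and $u_0\in H^1(M)$ by Caccioppoli's inequality. Let $\E'$ and $Q'$ refer to an independent copy of $\mathcal D_k$. Since $\fa(h_Q,\chi_Q\psi)=0$, formulas \eqref{comm} and \eqref{pu} give
\begin{align*}
\fa(u_0,\psi)={}&\E\sum_Q\int(h_Q-u)\,A\nabla\chi_Q\cdot\nabla\bar\psi\\
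&-\E\,\E'\sum_{Q,Q'}\int\bar\psi\,\chi_{Q'}\,A\nabla(h_Q-h_{Q'})\cdot\nabla\chi_Q .
\end{align*}
The first term is at most $Ct^{-1}\Theta\|\nabla\psi\|$ in modulus. For the second, Caccioppoli's inequality for the solution $h_Q-h_{Q'}$ yields
$$\int\eta_Q^2\eta_{Q'}^2|\nabla(h_Q-h_{Q'})|^2\le\frac C{t^2}\int_{Q^\circ\cap Q'^\circ}\big(|u-h_Q|^2+|u-h_{Q'}|^2\big).$$
The sets $Q^\circ\cap Q'^\circ$ are disjoint, so the second term is at most $Ct^{-2}\Theta\|\psi\|$. By \eqref{eqw} and \eqref{coer}, $\|(I-R_t)u_0\|\le C\Theta$. Finally, $\|(I-R_t)(u-u_0)\|\le4\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dorr}]
Write $v=\tilde u$ and $W=W(u)$. Let $\nu$ be the spectral measure of $v$ for the restriction of $\pi$ to $\Z^d$, viewed on $[-\pi,\pi)^d$. By \eqref{gen}, $\int|\xi|^2\,d\nu\le C\|\nabla u\|^2$. Let $v_k$ be the spectral projection of $v$ onto $\{|\xi|\le1/t_k\}$, and put
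$$b_k=\big(\pi(e_j)v_k-v_k\big)_j,\qquad\eps_k^2=\int\min\{t_k^2|\xi|^4,t_k^{-2}\}\,d\nu+t_k^{-2}\|\nabla u\|^2 .$$
Then $\sum_k\eps_k^2\le C\|\nabla u\|^2$.

\step{Step 1: affine approximation on balls.}
We claim that, for each fixed $C_2$ and all $|g|\le C_2t_k$,
\begin{equation}\label{affine}
\|\pi(g)v-v-\ell(g)\cdot b_k\|\le Ct_k\eps_k,\qquad\|\pi(g)b_k-b_k\|\le C\eps_k .
\end{equation}
For $g\in\Z^d$, the first estimate follows from the spectral theorem, since the multiplier is $O(\min\{t_k^2|\xi|^2,1\})$. Applying it to $s$ and $s^2$, we get $\|(\pi(s)-I)^2v\|\le Ct_k\eps_k$ for $s\in\Z^d$ of length $O(t_k)$.

For elements of $U$, we use a quantitative form of Mautner's argument (compare \cite{Sh,CT}). Let $y\in K_i[r]$ with $r=O(t_k)$, and let $s=s_i^{-r}$. Both $s^{-1}ys$ and $s^{-2}ys^2$ lie in $K_i$. By \eqref{gen}, $\pi(y)$ moves each of $\pi(s)v$ and $\pi(s^2)v$ by at most $C\|\nabla u\|$. Since
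$$v=2\pi(s)v-\pi(s^2)v+(\pi(s)-I)^2v,$$
we obtain $\|\pi(y)v-v\|\le Ct_k\eps_k$. By \eqref{balls}, a general $g$ is a product $s'y_1\cdots y_m$, with $s'=\ell(g)$ and the $y_i$ as above. Then $\|\pi(g)v-\pi(s')v\|\le Ct_k\eps_k$, which proves the first estimate in \eqref{affine}.

For the second, apply the first to the three terms of
$$\pi(gg')v-v=\pi(g)\big(\pi(g')v-v\big)+\big(\pi(g)v-v\big),\qquad g'=e_j^{t_k},$$
and divide by $t_k$.

\step{Step 2: comparison of the slopes.}
Let $\mathcal A_k$ be the averaging operator over the cells of $\mathcal P_k$. Given $x$, pick $y$ uniformly in the cell of $x$. By left invariance, the law of $x^{-1}y$ does not depend on $x$. It is carried by $B(C_0t_k)$. So, for any nonrandom $\Phi\ge0$,
\begin{equation}\label{pairs}
\E\sum_{Q\in\mathcal P_k}\frac1{\mu(Q)}\iint_{Q\times Q}\Phi(x,y)\le\sup_{|g|\le C_0t_k}\int_G\Phi(x,xg)\,d\mu(x).
\end{equation}
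With \eqref{affine}, this gives $\E\|\mathcal A_kb_k-b_k\|^2\le C\eps_k^2$.

Next, for $\phi\in L^2(G)$, we have $\int_Q(\pi(g)\phi-\phi)=\int(1_{Qg}-1_Q)\phi$ and $\mu(Q\triangle Qg)\le2\mu(Q)$. Also, $\sum_Q1_{Q\triangle Qg}(x)$ equals $2$ if $x$ and $xg^{-1}$ lie in different cells, and $0$ otherwise. By the Cauchy--Schwarz inequality and Lemma \ref{partition},
\begin{equation}\label{bdry}
\E\|\mathcal A_k(\pi(g)\phi-\phi)\|^2\le C\,\frac{|g|}{t_k}\,\|\phi\|^2 .
\end{equation}
Put $w_0=v-v_1$ and $w_i=v_i-v_{i+1}$ for $i\ge1$. Then $\sum_it_i^{-2}\|w_i\|^2\le C\|\nabla u\|^2$, and $v-v_k=\sum_{i<k}w_i$ for $k\ge1$. The spectral theorem allows us to write
$$(\pi(e_j)-I)w_i=(\pi(e_j^{t_i})-I)\phi_{ij},\qquad\|\phi_{ij}\|\le Ct_i^{-1}\|w_i\| .$$
By \eqref{bdry}, for $k\ge1$,
$$\big(\E\|\mathcal A_k(W-b_k)\|^2\big)^{1/2}\le C\sum_{i<k}\Big(\frac{t_i}{t_k}\Big)^{1/2}\frac{\|w_i\|}{t_i}.$$
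For $k=0$, the left-hand side is at most $C\|\nabla u\|$. Young's inequality now gives
\begin{equation}\label{slopes}
\sum_k\E\|\mathcal A_kW-b_k\|^2\le C\|\nabla u\|^2 .
\end{equation}

\step{Step 3: conclusion.}
For $x,y\in Q\in\mathcal P_k$, we have $b_Q(u)=\mathcal A_kW(x)$ and $|\ell(y)-\ell(x)|\le Ct_k$. Apply \eqref{pairs} to
$$\Phi(x,y)=|v(y)-v(x)-b_k(x)\cdot(\ell(y)-\ell(x))|^2$$
and use \eqref{affine}. This yields
$$t_k^{-2}\,\E\sum_{Q\in\mathcal P_k}\inf_c\int_Q|v-c-b_Q(u)\cdot\ell|^2\le C\eps_k^2+C\,\E\|\mathcal A_kW-b_k\|^2 .$$
The right-hand side is summable by \eqref{slopes}.

It remains to return to $M$. On a tile $\gamma P$ meeting $Q^\circ$, replace $u$ by $u_\gamma$ and $\ell_M$ by $\ell(\gamma)$. These are the values of $v$ and $\ell$ on $\gamma D$, and $\gamma D\subset Q$ by \eqref{inner}. By \eqref{Poinc}, the resulting error in $\sum_Q\beta(u,Q)^2$ is at most $Ct_k^{-2}(\|\nabla u\|^2+\|\mathcal A_kW\|^2)\le Ct_k^{-2}\|\nabla u\|^2$. This is summable too.
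\end{proof}

\begin{proof}[Proof of Proposition \ref{carleson}]
The map $w\mapsto\beta_L(w\cdot\ell_M,Q)$ is a Hilbertian seminorm on $\C^d$. If its maximum on the unit sphere is attained at $w_Q$, then
\begin{equation}\label{singular}
\beta_L(b\cdot\ell_M,Q)\ge\omega_Q|\langle b,w_Q\rangle|,\qquad\forall b\in\C^d .
\end{equation}
For $Q\in\mathcal D_k$, the oscillation of $\ell_M$ on $Q^\circ$ is $O(t_k)$. Hence $\omega_Q^2\le C\mu(Q)$.

Let $C_3$ be the constant in \eqref{test} below. By compactness of the sphere, it suffices to fix a unit vector $w$ and to sum only over the cubes with $|w_Q-w|\le1/(16C_3)$. Let $N$ be the best constant in the proposition for this restricted sum. It is finite, because there are finitely many generations.

\step{Step 1: a test function.}
Fix $Q_0\in\mathcal D_k$. By the Lax--Milgram lemma, there is $\phi\in H_0^1(Q_0^\circ)$ such that $f=w\cdot\ell_M+\phi$ solves $Lf=0$ in $Q_0^\circ$, and $\|\nabla\phi\|^2\le C\mu(Q_0)$. Extend $\phi$ by zero. By \eqref{inner}, $W(\phi)$ is supported in $Q_0$, and it has integral zero. Therefore
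\begin{equation}\label{test}
b_{Q_0}(f)=w,\qquad\int_{Q_0}|W(f)|^2\le C_3\,\mu(Q_0),
\end{equation}
where $C_3\ge1$ does not depend on $w$ or $Q_0$.

\step{Step 2: the stopping time.}
Stop at the maximal cubes $Q\subset Q_0$ for which $|b_Q(f)|>4C_3$ or $\Re\langle b_Q(f),w\rangle<\frac12$. The function $\Re\langle W(f),w\rangle$ has integral $\mu(Q_0)$ over $Q_0$. By \eqref{test}, the stopping cubes of the first kind contribute at most $\frac14\mu(Q_0)$ to this integral. The other stopping cubes contribute at most $\frac12\mu(Q_0)$. By the Cauchy--Schwarz inequality, the part of $Q_0$ outside the stopping cubes has measure at least $\mu(Q_0)/(16C_3)$.

Whether a cube of $\mathcal D_j$ is a stopping cube is determined by $\mathcal F_j$. So the cubes contained in stopping cubes contribute at most $(1-\frac1{16C_3})N\mu(Q_0)$ to the restricted conditional expectation.

Let $Q\subset Q_0$ be any other cube of the restricted sum. Then $|\langle b_Q(f),w_Q\rangle|\ge\frac14$. Moreover $f\in\mathcal H(Q)$ and $b_Q(f)=w+b_Q(\phi)$. By \eqref{singular},
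$$\omega_Q\le4\,\beta_L(b_Q(f)\cdot\ell_M,Q)\le4\,\beta(f,Q)=4\,\beta(\phi,Q).$$
The function $\phi$ is determined by $\mathcal F_k$, which is independent of the partitions $\mathcal P_j$ with $j<k$. So Proposition \ref{dorr} applies conditionally on $\mathcal F_k$, and bounds the contribution of those cubes that have generation less than $k$ by $C\|\nabla\phi\|^2\le C\mu(Q_0)$. The cube $Q_0$ itself contributes at most $C\mu(Q_0)$.

We have shown that $N\le C+(1-\frac1{16C_3})N$. Hence $N\le16CC_3$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{partition}]
We combine a pair of F{\o}lner sets, as in \cite{Te}, with the random radius construction of \cite{CKR}. Let $F=K[5t]Z(t)$. By \eqref{balls},
$$F\subset B(Ct),\qquad FB(2t)\subset K[5t+1]Z(3t).$$
The ratio $\mu(K[r+1])/\mu(K[r])$ does not depend on $r$. Hence $\mu(FB(2t))\le C\mu(F)$.

Take a Poisson process of triples $(z,\rho,s)\in G\times[0,t]\times[0,\infty)$, with intensity $\mu\otimes d\rho\otimes ds$. Assign each $x\in G$ to the triple with least $s$ among those satisfying $d(x,zF)\le\rho$. This defines a countable Borel partition with left-invariant law and with cells of diameter $O(t)$.

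Let $1\le r\le t$, the case $r>t$ being trivial. Consider the first triple with $d(x,zF)\le\rho+r$. No earlier triple claims a point of $xB(r)$. If this triple also satisfies $d(x,zF)\le\rho-r$, the whole ball lies in its cell. Since $G$ is unimodular, the probability of the contrary event is at most
$$\frac{2r\,\mu\{z:x\in zFB(2t)\}}{t\,\mu\{z:x\in zF\}}=\frac{2r\,\mu(FB(2t))}{t\,\mu(F)}\le C\,\frac rt .\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
Let $\theta_1\in C_0^\infty(M)$ equal $1$ near the support of $\theta_0$. Put
$$\chi_\gamma=\theta_0(\gamma^{-1}\,\cdot),\qquad u^\gamma=\theta_1(\gamma^{-1}\,\cdot)(u-u_\gamma),\qquad w^\gamma=(I-R_t)u^\gamma .$$
By \eqref{Poinc}, $\sum_\gamma\|u^\gamma\|_{H^1}^2\le C\|\nabla u\|^2$. By Theorem \ref{BM} and \eqref{quad}, the function $w'=\sum_\gamma\chi_\gamma w^\gamma$ satisfies
$$\int_0^{t_*}\|w'\|^2\,\frac{dt}{t^3}\le C\sum_\gamma\|L^{1/2}u^\gamma\|^2\le C\|\nabla u\|^2 .$$

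We compare $w'$ with $w=(I-R_t)u$. We have $\sum_\gamma\fa(u^\gamma,\chi_\gamma\psi)=\fa(u,\psi)$. By \eqref{eqw} and \eqref{coer}, we also have $\|w^\gamma\|+t\|\nabla w^\gamma\|\le Ct\|\nabla u^\gamma\|$. Therefore \eqref{comm} and \eqref{eqw} give
$$|\langle w'-w,\psi\rangle+t^2\fa(w'-w,\psi)|\le Ct^2\|\nabla u\|\big(\|\psi\|+t\|\nabla\psi\|\big).$$
By \eqref{coer}, $\|w'-w\|\le Ct^2\|\nabla u\|$. The square of this bound is integrable against $dt/t^3$ on $(0,t_*)$.
\end{proof}

\end{document}
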